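\documentclass[12pt, a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\medskip}
\begin{document}
\title{Boundary traces and boundary behavior in sublinear elliptic problems with a Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the nonnegative solutions of $\Delta u+\mu\delta^{-2}u=u^p$, $0<p<1$, in a bounded $C^2$ domain of $\R^N$, where $\delta$ is the distance to the boundary. For $\mu\le 1/4$ every solution has a finite measure as its boundary trace. Solutions and measures are in bijection exactly when $\mu$ does not exceed the Hardy constant. Beyond that constant there is a finite threshold for the size of the data, with at least two solutions below it. We also study the solutions at boundary points outside the support of the trace. If $\mu<0$, the alternatives known for radial solutions hold at every such point. If $\mu>0$, they hold outside a set of dimension at most $N-2$, and this dimension is attained in a ball.
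\end{abstract}

\noindent{\bf AMS Subject Classification}: 35J75, 35B09, 35B51, 35R35.
\smallskip

\noindent{\bf Key words}: Hardy potential, sublinear absorption, boundary trace, dead core, boundary behavior.

\section{Introduction}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^2$ and $\delta(x)=\dist(x,\partial\Omega)$. For $0<p<1$ and $\mu\ne0$ we consider
\begin{equation}\label{eq}
L_\mu u:=\Delta u+\frac{\mu}{\delta^2}u=u^p,\qquad u\ge0\quad\text{in }\Omega .
\end{equation}
The relevant boundary rates can be read off on the half-line. For $\mu\le1/4$ the linear equation $h''+\mu t^{-2}h=0$ has the solutions $t^{\beta_+}$ and $W(t)$, where
\[
\beta_\pm=\frac12\pm\sqrt{\frac14-\mu},\qquad
W(t)=\begin{cases}t^{\beta_-}&\text{if }\mu<1/4,\\ t^{1/2}\log(1/t)&\text{if }\mu=1/4.\end{cases}
\]
For $\mu>-\mu^*$ the nonlinear equation has the solution $c't^\gamma$, where
\[
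\gamma=\frac2{1-p},\qquad \mu^*=\gamma(\gamma-1),\qquad c'=(\mu+\mu^*)^{\frac1{p-1}} .
\]
Global questions involve the {\sl Hardy constant}
\[
C_H(\Omega)=\inf_{0\ne\phi\in C_c^\infty(\Omega)}\frac{\int_\Omega|\nabla\phi|^2\,dx}{\int_\Omega\delta^{-2}\phi^2\,dx}.
\]
It lies in $(0,1/4]$, equals $1/4$ for convex domains and can be smaller for other domains \cite{MMP}.

Bandle and Pozio \cite{BP1} showed for $\mu<1/4$ that a radial solution which is positive near the boundary behaves there like $c\delta^{\beta_-}$, $c\delta^{\beta_+}$ or $c'\delta^\gamma$. These are the {\sl linear singular}, the {\sl linear regular} and the {\sl nonlinear regime}. In general domains they constructed solutions with $c_0\le u/\delta^{\beta_-}\le c_1$ near the boundary for suitable $c_0,c_1>0$, solutions with a dead core, and solutions vanishing near some components of $\partial\Omega$ \cite[Theorem 3.3]{BP1}. In \cite[Theorem C]{BP2} they proved existence and uniqueness of a solution with $u/\delta^{\beta_-}\to c$, assuming that $\mu<C_H(\Omega)$ and that $\partial\Omega$ and $c\ge0$ are of class $C^{2,\alpha}$. They left open how this solution behaves at the zeros of $c$.

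For $p>1$ the equation was studied in \cite{BMR}, and with measures as boundary data in \cite{MN,GV,MM}. For $\mu=0$ and $p<1$, Wang and Yu \cite{WY} proved that the boundary of the dead core meets a flat boundary with zero data tangentially.
\medskip

Let $\Sigma_t=\{x\in\Omega:\delta(x)=t\}$. We say that a continuous function $u\ge0$ has the {\sl trace} $\nu$ if $\nu$ is a finite nonnegative measure on $\partial\Omega$ and
\[
\lim_{t\to0}\frac1{W(t)}\int_{\Sigma_t}u\phi\,dS=\int_{\partial\Omega}\phi\,d\nu\qquad\text{for all }\phi\in C(\overline\Omega).
\]
Our results are the following.
\begin{enumerate}
\item For $\mu\le1/4$ every solution has a trace. If $\mu\le C_H(\Omega)$, each measure is the trace of exactly one solution. If $C_H(\Omega)<\mu\le1/4$, small data have at least two solutions and large data have none. If $\mu>1/4$, all solutions are $O(\delta^\gamma)$ (Theorem \ref{T1}). This contains \cite[Theorem 3.3]{BP1} and the sublinear case of \cite[Theorem C]{BP2} for $N\ge2$.
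\item Let $y\in\partial\Omega\setminus\supp\nu$. If $\mu\le-\mu^*$, then $u$ vanishes near $y$. If $-\mu^*<\mu<0$, then $u$ vanishes near $y$ or is in the linear regular or the nonlinear regime at $y$. If $0<\mu\le1/4$, the same is true except for a set of dimension at most $N-2$ (Theorem \ref{T2}). Up to that set, this answers the question of \cite{BP2} in the interior of $\{c=0\}$.
\item For every $\mu\in(0,1/4]$ there is a solution in a ball whose exceptional set contains a sphere of dimension $N-2$ (Theorem \ref{T3}). Hence a fourth kind of behavior exists, which radial solutions do not show.
\end{enumerate}

Section 2 is local. It contains the linear estimates, the construction of solutions near the boundary and the blow-up analysis. The linear estimates are close to results of \cite{BMR,MN,GV,MM}. We derive them from barriers in order to treat all $\mu\le1/4$ at once. We also use Krylov's boundary oscillation argument \cite[Theorem 9.31]{GT}, a monotonicity formula modeled on that of Weiss \cite{We}, the Federer--Almgren dimension reduction \cite{Si} and the fixed point index in cones \cite{Am}. The theorems are stated and proved in Section 3.

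\section{General domains, local behavior}
In this section $\mu\le1/4$. We write $L=L_\mu$, $\beta=\beta_+$ and $\kappa=\gamma-\beta$. Thus $\beta\ge1/2$, and $\kappa>0$ if and only if $\mu>-\mu^*$. We set $\Omega_t=\{x\in\Omega:\delta(x)<t\}$ and $\|\nu\|=\nu(\partial\Omega)$. For $y\in\partial\Omega$, $n_y$ is the inner unit normal and $D_r(y)=\Omega\cap B_r(y)$.

A continuous function with $Lv\ge0$ in the sense of distributions is called {\sl subharmonic}. Lower and upper solutions are nonnegative functions with $Lu\ge u^p$ and $Lu\le u^p$, respectively. On a regular set compactly contained in $\Omega$, bounded weak lower and upper solutions $\underline u\le\overline u$ enclose a solution with the boundary values of $\underline u$ \cite[Theorem I.2.4]{St}.

\subsection{The linear problem}
Fix $0<\sigma\le(1-p)/2$, with $\sigma\le(1-p)\kappa$ in case $\kappa>0$. Then
\begin{equation}\label{sig}
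p\beta\le\beta-\sigma,\qquad\text{and}\qquad p\beta\ge\beta+\sigma-2\ \text{ if }\kappa>0 .
\end{equation}
Near the boundary $\delta$ is of class $C^2$ with bounded second derivatives, and
\[
L\delta^a=\delta^{a-2}\big(P(a)+a\delta\Delta\delta\big),\qquad P(a)=(a-\beta_+)(a-\beta_-).
\]
Put $\psi=\delta^\beta(2-\delta^\sigma)$. If $\mu<1/4$, put $\theta=\delta^a$ with $\beta_-<a<\min\{\beta_+,\beta_-+1\}$. If $\mu=1/4$, put $\theta=\psi$. Both $\psi$ and $\theta$ are $o(W(\delta))$. We fix $\rho>0$ so small that
\begin{equation}\label{psi}
L\psi\le-c\,\delta^{\beta+\sigma-2},\qquad L\theta\le-c\,W(\delta)/\delta\qquad\text{in }\Omega_{3\rho}.
\end{equation}

Statements on $D_r(y)$ refer to $r\le r_0$, where $r_0\le\rho/20$ is small. Their constants do not depend on $y$ or $r$. In the proofs we dilate so that $y=0$ and $r=1$. This preserves the form of $L$, and \eqref{eq} is invariant under $u\mapsto r^{-\gamma}u(y+r\,\cdot)$. After the dilation the boundary is almost flat in $B_{10}$ and $\Delta\delta=O(r_0)$ there. In particular the first inequality in \eqref{psi} holds in $D_1$ for the function $\psi$ formed with the new distance.

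We need a Green formula. Regard $\psi$ as a function of $t=\delta$ and set $g(t)=\int_t^\rho\psi^{-2}\,ds$. As $t\to0$ we have $g\to\infty$ and $W/(\psi g)\to\omega$ for some $\omega\in(0,\infty)$. Let $\chi$ be smooth and nonincreasing, with $\chi(s)=1$ for $s\le1$ and $\chi(s)=0$ for $s\ge2$. The functions $\eta_k=\chi(g(\delta)/k)$, extended by $1$ outside $\Omega_\rho$, have compact support and increase to $1$.

Let $v$ be a difference of two functions with traces, and let $\nu$ be the difference of these traces. Let $\zeta=\phi\psi$, where $\phi$ is continuous up to $\partial\Omega$ and $|\nabla\phi|\le C\delta^{\alpha-1}$ for some $\alpha\in(0,1)$. Then
\begin{equation}\label{green}
\lim_{k\to\infty}\int v\,\big[L(\zeta\eta_k)-\eta_kL\zeta\big]\,dx=\omega\int_{\partial\Omega}\phi\,d\nu .
\end{equation}
Indeed, the bracket equals
\[
\frac{\phi\,\chi''(g/k)}{k^2\psi^3}-\frac{\chi'(g/k)}{k\psi}\big(2\nabla\phi\cdot\nabla\delta+\phi\Delta\delta\big).
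\]
Integrate first over $\Sigma_t$. The substitution $s=g(t)/k$ and the identity $\int_1^2s\chi''\,ds=1$ show that the first term gives the right-hand side of \eqref{green}. The second contributes at most $C\int_{\{g>k\}}t^{\alpha-1}dt$, which tends to zero.

\begin{lemma}\label{MP}
Let $G\subset\Omega_\rho$ be open and let $v\in C(\overline G\cap\Omega)$ be subharmonic in $G$. If $v\le0$ on $\partial G\cap\Omega$ and $\int_{\Sigma_t\cap G}v^+dS=o(W(t))$, then $v\le0$ in $G$.
\end{lemma}
\begin{pf}
The function $v_\epsilon=(v-\epsilon\psi)^+$, extended by zero, is subharmonic in $\Omega$ and has trace zero. By \eqref{green},
$0\le\int v_\epsilon L(\psi\eta_k)=\int v_\epsilon\eta_kL\psi+o(1)$.
Since $L\psi<0$, we get $v_\epsilon=0$ for every $\epsilon>0$.
\end{pf}

The last hypothesis of the lemma holds in particular when $v\le C\delta^\beta$.

\begin{lemma}\label{PL}
Let $v\ge0$ be subharmonic in $D_{2r}(y)$. Suppose that $v\le M(r/\delta)^m$ for some $m\ge0$ and that $\int_{\Sigma_t\cap B_{2r}(y)}v\,dS=o(W(t))$. Then $v\le C_mM(\delta/r)^\beta$ in $D_r(y)$.
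\end{lemma}
\begin{pf}
Let $r=1$, $d=4-|x|^2$, $s=\delta/(\epsilon d)$ and $G=\{x\in D_2:s<1\}$. For fixed exponents $l,a$ we have $L(d^{-l}\delta^a)=d^{-l}\delta^{a-2}(P(a)+O(\delta/d))$ in $G$. Hence $B=d^{-m-\beta}\delta^\beta(2-s^\sigma)$ satisfies
\[
LB=d^{-m-\beta}\delta^{\beta-2}\big(-P(\beta+\sigma)s^\sigma+O(\epsilon s)\big)<0\quad\text{in }G
\]
if $\epsilon=\epsilon(m)$ is small. On $\partial G\cap\Omega$ we have $s=1$ and $B=\epsilon^{m+\beta}\delta^{-m}$. Lemma \ref{MP} gives $v\le M\epsilon^{-m-\beta}B$ in $G$. In $D_1\setminus G$ we have $\delta\ge3\epsilon$, and there the assumed bound suffices.
\end{pf}

\begin{lemma}\label{Ho}
Let $v\in C^2(D_{2r}(y))$ satisfy $|Lv|\le Fr^{-\sigma}\delta^{\beta+\sigma-2}$, and put $w=v/\delta^\beta$.

(i) If $v\ge0$, then $w(y+rn_y)\le C\big(F+\inf_{D_r(y)}w\big)$.

(ii) There is $\alpha\in(0,\sigma]$, independent of $v$, such that $|w|\le M$ implies
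\[
|\nabla w|\le C(M+F)r^{-\alpha}\delta^{\alpha-1},\qquad |w(x)-w(\tilde x)|\le C(M+F)r^{-\alpha}|x-\tilde x|^\alpha
\]
in $D_r(y)$.
\end{lemma}
\begin{pf}
(i) Let $r=1$. Choose $\varphi\in C_c^\infty(B_{3/2})$ with $0\le\varphi\le1$ and $\varphi=1$ in $B_1$, and set
\[
b=\delta^\beta\Big(\varphi-\frac12+\frac12(\delta/h)^\sigma\Big)\quad\text{in }G=D_{3/2}\cap\{\delta<h\}.
\]
For a small fixed $h$,
\begin{equation}\label{bar}
b\le\delta^\beta,\qquad Lb\ge h^{-\sigma}\delta^{\beta+\sigma-2}\Big(\frac12P(\beta+\sigma)-Ch\Big)\ge\delta^{\beta+\sigma-2}\quad\text{in }G.
\end{equation}
Let $\ell$ be the minimum of $w$ on $\overline{D_{3/2}}\cap\{\delta\ge h\}$. Then $\ell b\le v$ on $\partial G\cap\Omega$. If $\ell\ge F$, Lemma \ref{MP} gives $\ell b\le v$ in $G$, so $w\ge\ell/2$ in $D_1$. In any case $\ell\le F+2\inf_{D_1}w$. The interior Harnack inequality gives $w(n_y)\le C(\ell+F)$.

(ii) Let $z\in\partial\Omega\cap B_{3/2}$ and $s\le1/4$. Apply (i) in $D_{2s}(z)$ to $v-(\inf w)\delta^\beta$ and to $(\sup w)\delta^\beta-v$. Since $|L\delta^\beta|\le C\delta^{\beta-1}$, the constant $F$ is replaced by $C(M+F)s^\sigma$. Adding the two inequalities we find
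\[
\osc_{D_s(z)}w\le(1-c)\osc_{D_{2s}(z)}w+C(M+F)s^\sigma .
\]
By iteration $\osc_{D_s(z)}w\le C(M+F)s^\alpha$, so $w$ has a limit $w(z)$. For $x\in D_1$ with $\delta(x)<1/8$, let $z$ be the nearest boundary point and apply the interior gradient estimate to $v-w(z)\delta^\beta$ in $B_{\delta(x)/2}(x)$. For the other points apply it to $v$. This gives the first bound, and the second follows by integration.
\end{pf}

A half ball can be completed to a bounded smooth domain. By dilation, Lemmas \ref{PL} and \ref{Ho} therefore hold in the half-space $\R^N_+$ for all $r>0$.

\subsection{Existence of local solutions at the boundary}
\begin{lemma}\label{Tr}
Every solution $u$ in $\Omega_\rho$ has a trace $\nu$. If solutions converge locally uniformly in $\Omega_\rho$, their traces converge weakly to the trace of the limit. If $u$ vanishes continuously on $\Sigma_\rho$, then $\int_{\Sigma_t}u\,dS\le C\|\nu\|W(t)$ for $t<\rho$.
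\end{lemma}
\begin{pf}
For $\phi\in C^2(\overline\Omega)$ put
\[
a_\phi(t)=\frac1{\psi(t)}\int_{\Sigma_t}u\phi\,dS,\qquad Q_\phi(t)=\int_{\Sigma_t}\big(u\nabla(\phi\psi)-\phi\psi\nabla u\big)\cdot\nabla\delta\,dS,
\]
and write $a,Q$ when $\phi=1$. We use $\frac d{dt}\int_{\Sigma_t}X\cdot\nabla\delta=\int_{\Sigma_t}\dv X$, together with $u^p\le1+u$ and $|L(\phi\psi)|\le C\delta^{\beta+\sigma-2}$. This gives
\begin{gather}
|a_\phi'+\psi^{-2}Q_\phi|\le Ca,\label{o1}\\
Q_\phi'=\int_{\Sigma_t}\big(uL(\phi\psi)-\phi\psi u^p\big)dS,\qquad|Q_\phi'|\le C(1+t^{2\beta+\sigma-2}a).\label{o2}
\end{gather}
Let $t_0=\rho/2$, $K=1+a(t_0)+|Q(t_0)|$ and $\overline Q(t)=K+\max_{[t,t_0]}|Q|$. By \eqref{o1}, $a\le Cg\overline Q$ in $(0,t_0]$. Since $t^{2\beta+\sigma-2}g\le Ct^{\sigma/2-1}$, \eqref{o2} yields
\[
\overline Q(t)\le CK+C\int_t^{t_0}s^{\sigma/2-1}\overline Q(s)\,ds .
\]
Gronwall's lemma gives $\overline Q\le CK$ and $a\le CKg$. Hence $Q_\phi(0+)$ exists and $|Q_\phi(t)-Q_\phi(0+)|\le CKt^{\sigma/2}$. Integrating \eqref{o1} we obtain $a_\phi/g\to Q_\phi(0+)$, at a rate which depends only on $\phi$ and on a bound for $u+|\nabla u|$ on $\Sigma_{t_0}$. As $a/g$ is bounded and $C^2(\overline\Omega)$ is dense in $C(\overline\Omega)$, the first two assertions follow.

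Finally $Q'\le0$, so $Q\le Q(0+)=\omega\|\nu\|$. If $a(\rho)=0$, then \eqref{o1} gives $a\le C\|\nu\|g$.
\end{pf}

\begin{lemma}\label{CP}
Let $u_1,u_2\in C^2(\Omega_\rho)\cap C^1(\Omega_\rho\cup\Sigma_\rho)$ be a lower and an upper solution with traces $\nu_1\le\nu_2$. If $u_1\le u_2$ on $\Sigma_\rho$, then $u_1\le u_2$ in $\Omega_\rho$.
\end{lemma}
\begin{pf}
Let $v=u_1-u_2$. Put $q=(u_1^p-u_2^p)/v$ where $v\neq0$, and $q=0$ elsewhere. Then $q\ge0$, $Lv\ge qv$ and $qv\psi\in L^1(\Omega_\rho)$. Let $q_j=\min\{q,j\}$ where $\delta>1/j$, and $q_j=0$ elsewhere.

Given $0\le f\in C_c^\infty(\Omega_\rho)$, solve $-L\zeta+q_j\zeta=f$ in $\{\epsilon<\delta<\rho\}$ with zero boundary values. This is possible because $\psi$ is a positive strict supersolution. For the same reason $0\le\zeta\le C_f\psi$, with $C_f$ independent of $\epsilon$ and $j$. Letting $\epsilon\to0$ we get a solution $\zeta$ in $\Omega_\rho$ with the same bounds. It satisfies $\zeta=0$ and $\nabla\zeta\cdot\nabla\delta\le0$ on $\Sigma_\rho$. Near $\partial\Omega$ we have $L\zeta=0$, so by Lemma \ref{Ho}(ii) we may use \eqref{green} with $\phi=\zeta/\psi$. Integration by parts and $v\le0$ on $\Sigma_\rho$ give
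\[
\int qv\zeta\eta_k\le\int vL(\zeta\eta_k)=\int v\eta_k(q_j\zeta-f)+\omega\int\phi\,d(\nu_1-\nu_2)+o(1).
\]
Hence $\int vf\le C_f\int(q-q_j)|v|\psi$. The right-hand side tends to zero as $j\to\infty$, so $v\le0$.
\end{pf}

\begin{lemma}\label{Loc}
For every $\nu$ there is a solution $z_\nu$ in $\Omega_\rho$, of class $C^1$ up to $\Sigma_\rho$, with trace $\nu$ and $z_\nu=0$ on $\Sigma_\rho$. It satisfies
\begin{equation}\label{zb}
z_\nu\le C\|\nu\|W(\delta)\delta^{1-N}.
\end{equation}
If $\nu=c\,dS$ with $c\in C(\partial\Omega)$, then $z_\nu/W(\delta)$ extends continuously to $\partial\Omega$ with values $c$.
\end{lemma}
\begin{pf}
Any such solution, extended by zero, is a weak lower solution in $\Omega$. So \eqref{zb} follows from Lemma \ref{Tr} and the mean value inequality for subsolutions in $B_{\delta(x)/2}(x)$.

Suppose first that $\nu=\phi\,dS$ with $0\le\phi\in C^2(\overline\Omega)$. Then $|L(\phi W)|+(\phi W)^p\le CW/\delta$. By \eqref{psi}, for large $M$ the functions $(\phi W-M\theta)^+$ and $\phi W+M\theta$ are a lower and an upper solution, and the first vanishes near $\Sigma_\rho$. We solve between them in $\{\epsilon<\delta<\rho\}$ and let $\epsilon\to0$ along a subsequence. This gives $z_\nu$ with $|z_\nu-\phi W|\le M\theta$.

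A general $\nu$ is a weak limit of such measures. By \eqref{zb} and elliptic estimates, a subsequence of the corresponding solutions converges in $C^1_{loc}(\Omega_\rho\cup\Sigma_\rho)$. The limit has trace $\nu$ by Lemma \ref{Tr}. For the last assertion, approximate $c$ uniformly from above and below by nonnegative $C^2$ functions and use Lemma \ref{CP}.
\end{pf}

From now on $z_\nu$ is extended by zero to $\Omega$.

\subsection{Solutions with a dead core}
\begin{lemma}\label{DC}
There is $\epsilon_0>0$ such that a continuous lower solution in $\Omega_\rho$ with $u\le\epsilon_0r^\kappa\delta^\beta$ in $D_r(y)$ vanishes in $D_{r/2}(y)$.
\end{lemma}
\begin{pf}
Let $r=1$ and $\varphi=(2|x|-1)^+$. By \eqref{psi}, Young's inequality, \eqref{sig} and $p\gamma=\gamma-2$, we have in $D_1$
\begin{align*}
L(\psi\varphi^\gamma)&\le-c\,\delta^{\beta+\sigma-2}\varphi^\gamma+C\delta^{\beta-1}\varphi^{\gamma-1}+C\delta^\beta\varphi^{\gamma-2}\\
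&\le C\delta^{\beta-\sigma}\varphi^{\gamma-2}\le C(\psi\varphi^\gamma)^p .
\end{align*}
So $\overline u=\epsilon_0\psi\varphi^\gamma$ is an upper solution for small $\epsilon_0$, and $\overline u\ge u$ where $|x|=1$. Lemma \ref{MP}, applied in $D_1\cap\{u>\overline u\}$, gives $u\le\overline u$.
\end{pf}

\begin{corollary}\label{Sm}
There is $\epsilon_1>0$ with the following property. If $r\le r_0$ and $\|\nu\|\le\epsilon_1r^{\gamma+N-1}/W(r)$, then $z_\nu(x)=0$ whenever $\dist(x,\supp\nu)\ge r$. In particular $z_\nu$ solves \eqref{eq} in $\Omega$.
\end{corollary}
\begin{pf}
By \eqref{zb}, $z_\nu\le C\epsilon_1r^\gamma\max\{1,(r/\delta)^m\}$ for some $m$. If $\delta(x)<r/10$, apply Lemmas \ref{PL} and \ref{DC} with radius $r/4$ at the boundary point nearest to $x$. Otherwise $z_\nu\le C\epsilon_1r^\gamma$ in $B=B_{r/20}(x)$, and hence $\Delta z_\nu\ge z_\nu^p/2$ in $B$ for small $\epsilon_1$. For a small fixed $c$ the function $c\,|\cdot-x|^\gamma$ satisfies the opposite inequality. It dominates $z_\nu$ on $\partial B$ if $\epsilon_1$ is small, and so $z_\nu(x)=0$.
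\end{pf}

\subsection{Asymptotic behavior at the boundary}
Let $u$ be a solution in $\Omega_\rho$ with trace $\nu$. Put $\Gamma=\partial\Omega\setminus\supp\nu$ and $w=u/\delta^\beta$. For every $r>0$, and in fact for every real $\mu$, the equation implies
\begin{equation}\label{H}
|\Delta(u+r^\gamma)|\le(|\mu|\delta^{-2}+r^{-2})(u+r^\gamma).
\end{equation}
So the linear Harnack inequality applies to $u+r^\gamma$. A chain of balls gives, with a fixed $m$,
\begin{equation}\label{chain}
u\le C\big(u(y+rn_y)+r^\gamma\big)(r/\delta)^m\quad\text{in }D_{4r}(y).
\end{equation}

\begin{lemma}\label{Gr}
The function $w$ is bounded near each point of $\Gamma$.

(i) If $\kappa\le0$, then $u$ vanishes near each point of $\Gamma$.

(ii) If $\kappa>0$, then $w$ extends continuously to $\Gamma$. If $y\in\Gamma$, $w(y)=0$ and $4r<\dist(y,\supp\nu)$, then
\begin{equation}\label{gr}
w\le Cr^\kappa\ \text{ in }D_{2r}(y),\qquad|\nabla w|\le Cr^{\kappa-\alpha}\delta^{\alpha-1}\ \text{ in }D_r(y).
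\end{equation}
\end{lemma}
\begin{pf}
Boundedness follows from \eqref{chain} and Lemma \ref{PL}.

(i) By Lemma \ref{DC} it suffices to show that $\sup_{D_r(y)}w=o(r^\kappa)$. This is clear if $\kappa<0$. If $\kappa=0$, then $u\le C\delta^\gamma$ near $y$. Hence $u^p\ge cu/\delta^2$, that is, $L_{\mu-c}u\ge0$. Lemma \ref{PL} for the operator $L_{\mu-c}$ gives $u\le C\delta^{\beta'}$ with $\beta'>\beta$, as required.

(ii) By \eqref{sig}, $|Lu|\le C\delta^{\beta+\sigma-2}$ near each point of $\Gamma$. So Lemma \ref{Ho}(ii) gives the continuity. Let $w(y)=0$ and rescale to $r=1$. Take $b$, $G$ and $\ell$ as in the proof of Lemma \ref{Ho}(i), and suppose that $\ell\ge1$. By \eqref{sig} and \eqref{bar}, in $G\cap\{u<\ell b\}$ we have $u^p\le\ell\delta^{p\beta}\le L(\ell b)$. Lemma \ref{MP} then gives $u\ge\ell b$, contrary to $w(y)=0$. Thus $\ell<1$, and \eqref{H} implies $u(n_y)\le C$. Now \eqref{gr} follows from \eqref{chain} and Lemmas \ref{PL} and \ref{Ho}(ii).
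\end{pf}

For the rest of this section $\kappa>0$. It remains to study the set
\[
Z=\{y\in\Gamma:\ w(y)=0\}\cap\overline{\{u>0\}} .
\]
For $y\in Z$ take Cartesian coordinates $(x',x_N)$ with origin $y$ and $e_N=n_y$. Use $\xi=(x',\delta(x))$ as new variables and set $w_{y,r}(\xi)=r^{-\kappa}w(r\xi)$. In the variables $x$, equation \eqref{eq} reads
$\dv(\delta^{2\beta}\nabla w)=\delta^{\beta(1+p)}w^p-\beta\delta^{2\beta-1}(\Delta\delta)w$.
Hence $v=w_{y,r}$ solves
\begin{equation}\label{fl}
\dv(\xi_N^{2\beta}\mathcal A_r\nabla v)=J_r\xi_N^{\beta(1+p)}v^p+b_r\xi_N^{2\beta-1}v,
\end{equation}
where $|\mathcal A_r-I|+|J_r-1|+|b_r|\le Cr$ on bounded sets. By \eqref{gr},
\begin{equation}\label{bd}
0\le v\le CR^\kappa,\qquad|\nabla v|\le CR^{\kappa-\alpha}\xi_N^{\alpha-1}\quad\text{in }B_R^+=B_R\cap\R^N_+
\end{equation}
as long as $rR$ is small, locally uniformly in $y\in Z$. So, as $r\to0$, subsequences of $w_{y,r}$ converge uniformly on bounded sets and in $C^1_{loc}(\R^N_+)$. By Lemma \ref{DC} no limit $v$ vanishes identically. The function $U=\xi_N^\beta v$ solves \eqref{eq} in $\R^N_+$.

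We call $v\not\equiv0$ a {\sl profile} if it is homogeneous of degree $\kappa$, satisfies \eqref{bd} for all $R$, and $\xi_N^\beta v$ solves \eqref{eq} in $\R^N_+$. The only profile which does not depend on $\xi'$ is the {\sl flat profile} $v_0=c'\xi_N^\kappa$.

\begin{lemma}\label{We}
There is a function $\Theta:Z\to\R$ with the following property. If $y_j\to y$ in $Z$, $\Theta(y_j)\to\Theta(y)$ and $r_j\to0$, then every limit of $w_{y_j,r_j}$ is a profile.
\end{lemma}
\begin{pf}
Let $S^+$ be the open upper unit hemisphere, $d=N+2\gamma-2$ and $v=w_{y,r}$. Define
\begin{gather*}
e(v)=\xi_N^{2\beta}|\nabla v|^2+\frac2{1+p}\xi_N^{\beta(1+p)}v^{1+p},\qquad\mathcal J(v)=\int_{B_1^+}e(v),\\
E(y,r)=\mathcal J(v)-\kappa\int_{S^+}\xi_N^{2\beta}v^2 .
\end{gather*}
By \eqref{bd}, $e(v)\le C\xi_N^{2\alpha-1}$ in $B_1^+$. So $E$ is bounded, and it is continuous in $y$ by dominated convergence. Let $\hat v$ be homogeneous of degree $\kappa$ and equal to $v$ on $S^+$. Then $r\partial_rv=\xi\cdot\nabla v-\kappa v$ and
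\begin{align*}
r\partial_r\mathcal J(v)&=\int_{S^+}e(v)-d\,\mathcal J(v),\\
d\,\mathcal J(\hat v)&=\int_{S^+}\Big(e(v)+\xi_N^{2\beta}\big(\kappa^2v^2-(\xi\cdot\nabla v)^2\big)\Big).
\end{align*}
Therefore
\[
r\partial_rE=d\big(\mathcal J(\hat v)-\mathcal J(v)\big)+\int_{S^+}\xi_N^{2\beta}(\xi\cdot\nabla v-\kappa v)^2 .
\]
Since $\alpha\le\kappa$, the function $\hat v$ also satisfies \eqref{bd} with $R=1$. Test \eqref{fl} with $\varphi=\hat v-v$ in $B_1\cap\{\xi_N>\epsilon\}$. The boundary term is $O(\epsilon^{2\beta+\alpha-1})$ and disappears as $\epsilon\to0$. By the convexity of $\mathcal J$ we obtain
\[
\mathcal J(\hat v)-\mathcal J(v)\ge2\int_{B_1^+}\big(\xi_N^{2\beta}\nabla v\cdot\nabla\varphi+\xi_N^{\beta(1+p)}v^p\varphi\big)\ge-Cr .
\]
Thus $E(y,r)+Cr$ is nondecreasing in $r$. We put $\Theta(y)=E(y,0+)$.

Let $v_j=w_{y_j,r_j}$ and fix $R$ and a small $\tau$. For large $j$, integration in $r$ gives
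\[
\int_{B_R^+}|\xi|^{-d-2}\xi_N^{2\beta}(\xi\cdot\nabla v_j-\kappa v_j)^2\le E(y_j,\tau)+C\tau-\Theta(y_j).
\]
The right-hand side tends to zero if we let $j\to\infty$ and then $\tau\to0$. Hence every limit of $v_j$ is homogeneous of degree $\kappa$.
\end{pf}

The sign of $\mu$ enters in the next two lemmas.

\begin{lemma}\label{Neg}
If $-\mu^*<\mu<0$, then $v_0$ is the only profile.
\end{lemma}
\begin{pf}
Let $v$ be a profile, $U=\xi_N^\beta v$ and $U^\lambda(\xi)=U(\xi',2\lambda-\xi_N)$. At the points of the slab $0<\xi_N<\lambda$ where $U>U^\lambda$,
\[
\Delta(U-U^\lambda)=|\mu|\Big(\frac U{\xi_N^2}-\frac{U^\lambda}{(2\lambda-\xi_N)^2}\Big)+U^p-(U^\lambda)^p\ge0 .
\]
The function $(U-U^\lambda)^+$ vanishes on the boundary of the slab and has polynomial growth. By the classical Phragm\'en--Lindel\"of theorem it is zero. Since $\lambda$ is arbitrary, $Y=\partial_NU\ge0$.

Let $V=\partial_eU$ with $e\perp e_N$. In $\{U>0\}$ we have, with $q=|\mu|\xi_N^{-2}+pU^{p-1}$,
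\[
-\Delta V+qV=0,\qquad-\Delta Y+qY=f:=2|\mu|\xi_N^{-3}U>0 .
\]
In particular $Y>0$ there. Both $V$ and $Y$ are homogeneous of degree $\gamma-1$. So on $D=S^+\cap\{U>0\}$ the same equations hold with $\Delta$ replaced by $\Delta_S+\Lambda$, where $\Delta_S$ is the spherical Laplacian and $\Lambda=(\gamma-1)(\gamma+N-3)$.

The gradient of $U$ vanishes where $U=0$. Also $|\nabla U|\le C\xi_N^{\beta-1}$ on $S^+$, and $\beta>1$. Hence $V_\epsilon=(V-\epsilon)^+$ has compact support in $D$. Test the equation of $Y$ with $V_\epsilon^2/Y$ and that of $V$ with $V_\epsilon$. This gives
\[
\int_D\frac fYV_\epsilon^2\le\int_D\big(|\nabla_SV_\epsilon|^2+(q-\Lambda)V_\epsilon^2\big)=\epsilon\int_D(\Lambda-q)V_\epsilon\le C\epsilon .
\]
Letting $\epsilon\to0$ we get $\partial_eU\le0$. The same holds for $-e$, so $U$ does not depend on $\xi'$.
\end{pf}

Let now $0<\mu\le1/4$. The linearization of \eqref{eq} at $c'\xi_N^\gamma$ is $L_{\hat\mu}$, where
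\[
\hat\mu=\mu-p(\mu+\mu^*)=(1-p)\mu-(\gamma-1)(\gamma-2)<1/4 .
\]
Let $\hat\beta>1/2$ be the larger root of $\hat P(a)=a(a-1)+\hat\mu$. We have $\hat P(\gamma-1)=(1-p)\mu>0$. If $\gamma-2>1/2$, we also have $\hat P(\gamma-2)=(1-p)\mu-2(\gamma-2)<0$. Thus in all cases
\begin{equation}\label{gap}
\gamma-2<\hat\beta<\gamma-1 .
\end{equation}

\begin{lemma}\label{Iso}
If $0<\mu\le1/4$, then $v_0$ is isolated among the profiles in the norm of $C(\overline{B_1^+})$.
\end{lemma}
\begin{pf}
Suppose that profiles $v_j\ne v_0$ converge to $v_0$. Put $U_j=\xi_N^\beta v_j$ and choose $e_j\perp e_N$ with $\partial_{e_j}U_j\not\equiv0$. For $0<h<1$ the functions $|U_j(\cdot+he_j)-U_j|/h$ are subharmonic, because $t^p$ is increasing. On bounded sets they are at most $C_h\xi_N^\beta$, and at most $C/\xi_N$ uniformly in $h$. We apply Lemma \ref{PL} and let $h\to0$. It follows that $|\partial_{e_j}U_j|$ is subharmonic and $O(\xi_N^\beta)$ on bounded sets.

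Let $V_j$ be a multiple of $\partial_{e_j}U_j$ with $\sup_{B_1^+}|V_j|=1$. It is homogeneous of degree $\gamma-1$. So Lemma \ref{PL} gives $|V_j|\le C\xi_N^\beta$ in $B_1^+$ with $C$ independent of $j$, and the supremum is attained at a height $\xi_N\ge c>0$. On each compact subset of $\R^N_+$ we have $LV_j=pU_j^{p-1}V_j$ for large $j$. Hence a subsequence converges to some $V\not\equiv0$ which is homogeneous of degree $\gamma-1$ and solves $L_{\hat\mu}V=0$. Lemma \ref{PL} for $L_{\hat\mu}$ gives
\[
|V|\le CR^a\xi_N^{\hat\beta}\ \text{ in }B_R^+,\qquad a=\gamma-1-\hat\beta .
\]
By \eqref{gap}, $0<a<1$.

Fix $e\perp e_N$. By Lemma \ref{Ho}(ii) for $L_{\hat\mu}$, the solution $V(\cdot+e)-V$ satisfies the same bound for large $R$, with $a$ lowered by a fixed positive amount. After finitely many such steps the exponent is negative, so a difference of $V$ of some finite order vanishes. Thus $k\mapsto V(\xi+ke)$ is a polynomial on $\mathbb Z$. It is constant because $a<1$. Hence $V$ is a multiple of $\xi_N^{\gamma-1}$, which contradicts $\hat P(\gamma-1)\ne0$.
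\end{pf}

\section{Global solutions}
\subsection{General domains}
We first treat a slightly more general equation. Let $0\le A\in C_c^\infty(\Omega\setminus\overline{\Omega_\rho})$, let $f\ge0$ be continuous on $\supp A$, and consider
\begin{equation}\label{aux}
Lu=u^p+A(u-f),\qquad u\ge0\quad\text{in }\Omega .
\end{equation}
Its solutions and upper solutions are taken in $C^2(\Omega_\rho)\cap W^{2,s}_{loc}(\Omega)$ for all $s<\infty$.

\begin{lemma}\label{Gl}
Let $\mu\le1/4$.

(i) If \eqref{aux} has an upper solution $\overline u\ge z_\nu$, then it has a solution $u\le\overline u$ with trace $\nu$.

(ii) Suppose that $L\Psi\le A\Psi$ for some positive $\Psi\in C^2(\Omega)$. Then \eqref{aux} has exactly one solution with any given trace $\nu$. It is locally bounded in terms of $\|\nu\|+\|f\|_\infty$, and it lies below every upper solution with trace $\ge\nu$.
\end{lemma}
\begin{pf}
(i) The function $z_\nu$ is a weak lower solution of \eqref{aux}. Let $u_k$ be a solution in $\{\delta>1/k\}$ with $z_\nu\le u_k\le\overline u$ and $u_k=z_\nu$ on $\Sigma_{1/k}$. Choose $M$ with $M\psi\ge\overline u$ on $\Sigma_\rho$. By Lemma \ref{MP}, $u_k\le z_\nu+M\psi$ in $\{1/k<\delta<\rho\}$. So a subsequence converges to a solution with trace $\nu$.

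(ii) Let $\varphi$ be a cutoff function equal to $1$ in $\Omega_{\rho/4}$ and to $0$ outside $\Omega_{\rho/2}$. By \eqref{zb} and interior estimates we can choose $M$, bounded in terms of $\|\nu\|+\|f\|_\infty$, such that
\[
L(\varphi z_\nu)+Af\le(M\Psi)^p,\qquad z_\nu\le M\Psi\qquad\text{on }\{\delta\ge\rho/4\}.
\]
Then $\varphi z_\nu+M\Psi$ is an upper solution above $z_\nu$, and (i) applies.

Let $u$ be any solution with trace $\nu$ and let $\overline u$ be an upper solution with trace $\ge\nu$. Lemma \ref{CP}, applied to $u$ and $\overline u+C\psi$, shows that $v=(u-\overline u)^+\le C\psi$ in $\Omega_\rho$. Testing with $v\eta_k^2$ we get
\begin{equation}\label{en}
\int\Big(|\nabla(v\eta_k)|^2+\big(A-\frac\mu{\delta^2}\big)v^2\eta_k^2\Big)+\int(u^p-\overline u^p)v\eta_k^2\le\int v^2|\nabla\eta_k|^2 .
\end{equation}
The first integral is nonnegative, as one sees by testing $L\Psi\le A\Psi$ with $v^2\eta_k^2/\Psi$. The right-hand side is at most $Ck^{-2}\int_{\{k<g<2k\}}\psi^{-2}dt=C/k$. Hence $v=0$. This also proves uniqueness.
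\end{pf}

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded $C^2$ domain and $0<p<1$. If $\mu\le1/4$, every solution of \eqref{eq} has a trace, and the following holds.
\begin{description}
\item[(i)] If $\mu\le C_H(\Omega)$, every finite measure $\nu\ge0$ on $\partial\Omega$ is the trace of exactly one solution. This solution is nondecreasing in $\nu$.
\item[(ii)] If $C_H(\Omega)<\mu\le1/4$, the set of traces is convex and weakly compact, and with each measure it contains all smaller ones. For every $\nu\ne0$ there is $t^*\in(0,\infty)$ such that $t\nu$ is the trace of at least two solutions for $0\le t<t^*$, of at least one for $t=t^*$, and of none for $t>t^*$.
\item[(iii)] If $r\le r_0$ and $\|\nu\|\le\epsilon_1r^{\gamma+N-1}/W(r)$, there is a solution with trace $\nu$ which vanishes at all points with $\dist(x,\supp\nu)\ge r$.
\item[(iv)] If a solution has the trace $c\,dS$ with $c\in C(\partial\Omega)$, then $u/W(\delta)$ extends continuously to $\partial\Omega$ with values $c$.
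\end{description}
If $\mu>1/4$, all solutions satisfy $u\le C\delta^\gamma$ with $C=C(\Omega,p,\mu)$.
\end{theorem}
\begin{pf}
The trace exists by Lemma \ref{Tr}, and (iii) is Corollary \ref{Sm}. By Lemma \ref{CP}, a solution with trace $\nu$ satisfies $z_\nu\le u\le z_\nu+M\psi$ in $\Omega_\rho$ for some $M$. So (iv) follows from Lemma \ref{Loc}.

By the Allegretto--Piepenbrink theorem (see \cite{Ag}), the equation $L_\mu h=0$ has a positive solution in a domain if and only if $\mu$ does not exceed the Hardy constant of that domain. Thus (i) is Lemma \ref{Gl}(ii) with $A=0$. We prove the remaining assertions in three steps.
\medskip

{\bf (A)} {\it A priori bounds.} Let $\mu>C_H(\Omega)$. Suppose that $u_j(x_0)\to\infty$ for some solutions $u_j$ and some $x_0\in\Omega$. By \eqref{H} the functions $h_j=u_j/u_j(x_0)$ are locally bounded, and $L_\mu h_j=u_j(x_0)^{p-1}h_j^p\to0$. A subsequence converges to a positive solution of $L_\mu h=0$ in $\Omega$, which is impossible. Using \eqref{H} again, we conclude that the set of all solutions is locally uniformly bounded. It is therefore compact for locally uniform convergence.

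Let $\mu>1/4$ and suppose that $u_j(x_j)/\delta(x_j)^\gamma\to\infty$. Then $\delta(x_j)\to0$. After a dilation by $1/\delta(x_j)$, the same argument gives a positive solution of $L_\mu h=0$ in $\R^N_+$. This is impossible, since the Hardy constant of $\R^N_+$ is $1/4$. The last assertion of the theorem follows.
\medskip

{\bf (B)} {\it The threshold.} Let $C_H(\Omega)<\mu\le1/4$. By (A) and Lemma \ref{Tr} the set of traces is weakly compact. Since $t^p$ is concave, a convex combination of solutions is an upper solution. By Lemma \ref{CP} it dominates $z_{\nu'}$ for every $\nu'$ below its trace, and by Lemma \ref{Gl}(i) each such $\nu'$ is the trace of a solution. This proves the first statement in (ii). It follows that the admissible values of $t$ form a compact interval $[0,t^*]$, and $t^*>0$ by (iii).
\medskip

{\bf (C)} {\it Two solutions.} Normalize $\nu$ so that $t^*=1$, and let $u^*$ be a solution with trace $\nu$. Choose a positive $\Psi\in C^2(\Omega)$ equal to $\psi$ in $\Omega_{2\rho}$. Then choose $A$ as in \eqref{aux}, so large on $\{\delta\ge2\rho\}$ that $L\Psi\le A\Psi$ in $\Omega$.

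Let $\mathcal C$ be the cone of nonnegative continuous functions on $K=\supp A$. For $t\ge0$ and $f\in\mathcal C$, let $T_t(f)$ be the restriction to $K$ of the solution of \eqref{aux} with trace $t\nu$. By Lemma \ref{Gl}(ii) and interior estimates, $T$ maps bounded sets of pairs $(t,f)$ to relatively compact sets. It is continuous by Lemma \ref{Tr} and uniqueness. The fixed points of $T_t$ correspond to the solutions of \eqref{eq} with trace $t\nu$. By (A) they are bounded independently of $t$, and there are none for $t>1$. By homotopy invariance, the fixed point index of $T_t$ on large balls of $\mathcal C$ is zero for all $t$.

Let $0\le t<1$. Fix $\epsilon>0$ so small that $2\epsilon A\Psi\le(1-t^{1-p})(\epsilon\Psi)^p$, which is possible because $p<1$. Put $\overline u=tu^*+\epsilon\Psi$ and $\mathcal O=\{f\in\mathcal C:f<\overline u+\epsilon\Psi\text{ on }K\}$. For $f\in\overline{\mathcal O}$,
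\[
L\overline u-A(\overline u-f)\le t^{1-p}\overline u^p+2\epsilon A\Psi\le\overline u^p .
\]
Lemma \ref{Gl}(ii) gives $T_t(f)\le\overline u$. So $\lambda T_t$ maps $\overline{\mathcal O}$ into $\mathcal O$ for $0\le\lambda\le1$, and the index of $T_t$ on $\mathcal O$ is one. Hence $T_t$ has one fixed point in $\mathcal O$ and another outside $\overline{\mathcal O}$.
\end{pf}

\begin{theorem}\label{T2}
Let $\mu\le1/4$, let $u$ be a solution of \eqref{eq} with trace $\nu$, and let $\Gamma=\partial\Omega\setminus\supp\nu$. If $\mu\le-\mu^*$, then $u$ vanishes in a neighborhood of each point of $\Gamma$. If $\mu>-\mu^*$, consider at $y\in\Gamma$ the mutually exclusive alternatives
\begin{description}
\item[(a)] $u(x)/\delta(x)^{\beta_+}$ has a finite positive limit as $x\to y$;
\item[(b)] $u(x)=c'\delta(x)^\gamma+o\big(\delta(x)^{\beta_+}|x-y|^{\gamma-\beta_+}\big)$ as $x\to y$;
\item[(c)] $u$ vanishes in a neighborhood of $y$.
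\end{description}
Let $\mathcal S$ be the set of points of $\Gamma$ where none of them holds. If $-\mu^*<\mu<0$, then $\mathcal S$ is empty. If $0<\mu\le1/4$, then $\mathcal S$ has Hausdorff dimension at most $N-2$, and for $y\in\mathcal S$ and small $r$ the quantity $\sup_{D_r(y)}u/\delta^{\beta_+}$ is comparable to $r^{\gamma-\beta_+}$.
\end{theorem}
\begin{pf}
The first assertion is Lemma \ref{Gr}(i). Let $\mu>-\mu^*$. At the points of $\Gamma\setminus Z$ either (a) or (c) holds. At $y\in Z$ the two-sided estimate follows from Lemma \ref{DC} and \eqref{gr}, and (b) means that $w_{y,r}\to v_0$ as $r\to0$. By Lemma \ref{We} with $y_j=y$, all limits of $w_{y,r}$ are profiles. For $\mu<0$, Lemma \ref{Neg} shows that $\mathcal S$ is empty.

Let $\mu>0$ and $y\in\mathcal S$. The curve $r\mapsto w_{y,r}$ is continuous and relatively compact in $C(\overline{B_1^+})$, so its limit set at $r=0$ is connected. This set is not $\{v_0\}$. By Lemma \ref{Iso} it does not contain $v_0$.

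We claim that for each $\epsilon>0$ there is $\tau>0$ such that, for every $r\le\tau$, the set
\[
\{\tilde y\in\mathcal S\cap B_r(y):|\Theta(\tilde y)-\Theta(y)|\le\tau\}
\]
lies within distance $\epsilon r$ of an affine subspace of dimension $N-2$. Otherwise this fails for some $r_j\le\tau_j\to0$. We may assume that $w_{y,r_j}$ converges to a profile $v\ne v_0$. The vectors $e\perp e_N$ with $\partial_ev\equiv0$ then lie in a subspace $\Pi$ of dimension $N-2$. There are points $y_j\in\mathcal S\cap B_{r_j}(y)$ with $\Theta(y_j)\to\Theta(y)$ and $\dist(y_j,y+\Pi)>\epsilon r_j$. Along a subsequence $(y_j-y)/r_j\to e$, where $e\perp e_N$ and $e\notin\Pi$. If the frames at $y_j$ are chosen to converge to the frame at $y$, then $w_{y_j,r_j}\to v(\cdot+e)$. By Lemma \ref{We} this function is homogeneous as well. Thus $\xi\cdot\nabla v=\kappa v=(\xi-e)\cdot\nabla v$, so $\partial_ev\equiv0$. This contradicts $e\notin\Pi$ and proves the claim.

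Fix a small $\epsilon$. Split $\mathcal S$ into countably many pieces such that, on each of them, the claim holds with a common $\tau$ and $\Theta$ oscillates by at most $\tau$. Take a ball of radius $r\le\tau$ centered on a piece. The part of the piece in this ball is covered by $C_N\epsilon^{2-N}$ balls of radius $4\epsilon r$, again centered on the piece. Iterating this covering we get
\[
\dim_H\mathcal S\le\frac{\log(C_N\epsilon^{2-N})}{\log(1/(4\epsilon))}.
\]
The right-hand side tends to $N-2$ as $\epsilon\to0$.
\end{pf}

\subsection{Ball}
We finally show that the bound on $\mathcal S$ is optimal for all admissible $N$, $p$ and $\mu$.

\begin{theorem}\label{T3}
Let $\Omega=B_1$ and $0<\mu\le1/4$. Let $u$ be the solution whose trace is a sufficiently small positive multiple of the Dirac mass at $e_1$. Then $\mathcal S$ contains a sphere $\{y\in\partial B_1:y_1=\cos\vartheta_0\}$ with $0<\vartheta_0<\pi$.
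\end{theorem}
\begin{pf}
Since $C_H(B_1)=1/4$, the solution is unique. Hence it depends only on $|x|$ and on the angle $\vartheta$ between $x$ and $e_1$. By Theorem \ref{T1}(iii) it vanishes near $-e_1$.

Let $e\cdot e_1>0$ and let $\tilde u$ be the reflection of $u$ in the plane $x\cdot e=0$. Put $v=(u-\tilde u)^+$ where $x\cdot e<0$, and $v=0$ elsewhere. By Lemma \ref{Gr}, $v\le C\delta^\beta$, and the argument in \eqref{en} gives $v=0$. Therefore $u$ is nonincreasing in $\vartheta$. As its trace is not zero,
\begin{equation}\label{ax}
u((1-s)e_1)\ge cW(s)\quad\text{for small }s,\qquad\text{so that}\quad s^{-\gamma}u((1-s)e_1)\to\infty .
\end{equation}

On $\Gamma=\partial B_1\setminus\{e_1\}$ the function $w$ is continuous and nonincreasing in $\vartheta$. It is not identically zero. Indeed, if $w(y)=0$ and $|y-e_1|=5s$, then $u((1-s)y)\le Cs^\gamma$ by \eqref{gr}. By \eqref{H} also $u((1-s)e_1)\le Cs^\gamma$, and \eqref{ax} excludes this for small $s$.

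So $w$ has a first zero $\vartheta_0\in(0,\pi)$. Let $y=(\cos\vartheta_0,\sin\vartheta_0,0,\dots,0)$. Neither (a) nor (c) holds at $y$. By symmetry it remains to exclude (b) at this point.

Suppose that (b) holds. The function $V=x_2\partial_1u-x_1\partial_2u$ is nonnegative where $x_2>0$, and it solves $LV=pu^{p-1}V$ in $\{u>0\}\cap\{x_2>0\}$. Put $f(s)=V((1-s)y)$. For small $s$, (b) and the monotonicity show that $u>0$ on the circular arc from $(1-s)y$ to $(1-s)e_1$. If $f(s)=0$, the strong maximum principle gives $V=0$ on this arc. Then $u((1-s)e_1)=u((1-s)y)\le Cs^\gamma$, contrary to \eqref{ax}. Thus $f(s)>0$ for all small $s$.

By (b) and Harnack's inequality, every sequence $s\to0$ has a subsequence along which $V(y+s\,\cdot)/f(s)$ converges locally uniformly in the tangent half-space. The limit $h$ is positive and satisfies $L_{\hat\mu}h=0$ and $h(n_y)=1$. Lemma \ref{Ho}(i) for $L_{\hat\mu}$ gives $h(\tau n_y)\ge c\tau^{\hat\beta}$ for $0<\tau<1$, with $c$ independent of $h$. By \eqref{gap} we can fix $\tau$ with $c\tau^{\hat\beta}>2\tau^{\gamma-1}$. Then $f(\tau s)\ge2\tau^{\gamma-1}f(s)$ for all small $s$, so $s^{1-\gamma}f(s)$ is unbounded as $s\to0$. But \eqref{gr} gives $f(s)\le|\nabla u((1-s)y)|\le Cs^{\gamma-1}$. This contradiction completes the proof.
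\end{pf}

\begin{remark}
\begin{enumerate}
\item The solutions of \cite[Theorem 3.3]{BP1} are obtained from Theorem \ref{T1}(iii) and (iv) by taking for $\nu$ a small multiple of the surface measure on some components of $\partial\Omega$. By (i) and (ii), a restriction on the size of the data is needed exactly when $\mu>C_H(\Omega)$.
\item Alternative (b) implies that $u/\delta^\gamma\to c'$ nontangentially. Hence for $-\mu^*<\mu<0$ the boundary of a dead core can meet $\Gamma$ only tangentially.
\item We have not classified the nonflat profiles for $\mu>0$, and Theorem \ref{T2} does not cover the points of $\supp\nu$. For $-\mu^*<\mu\le1/4$, the proof of Lemma \ref{Gr}(ii) gives a weaker alternative which holds at every $y\in\partial\Omega$: either $\liminf_{x\to y}u/\delta^{\beta_+}>0$, or $u(y+rn_y)\le Cr^\gamma$ for all $r\le r_0$.
\end{enumerate}
\end{remark}

\end{document}
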